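\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DBS}{\mathcal{D}_{\mathrm{BS}}}
\newcommand{\Ddeg}{\mathcal{D}_{\deg}}
\newcommand{\Dasph}{\mathcal{D}^{\mathrm{asph}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Wf}{W_{\mathrm{f}}}
\newcommand{\Sf}{S_{\mathrm{f}}}
\newcommand{\fW}{{}^{\mathrm{f}}W}
\newcommand{\JW}{{}^{J}W}
\newcommand{\Til}{\mathbb{T}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uw}{\underline{w}}
\newcommand{\ue}{\underline{e}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tilt}{Tilt}
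\DeclareMathOperator{\cone}{cone}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Tilting modules and Rouquier complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Riche and Williamson proved that an action of the diagrammatic Hecke category on the principal block of a reductive group identifies the tilting modules in this block with the antispherical category. We give a short proof of their theorem. It consists of an induction on length, in which the inductive step is a diagram chase in the last three terms of a Rouquier complex. We need no filtration on morphism spaces, no light leaves for the antispherical category, and no dimension count. The same argument shows that their functor from the Hecke category to parity complexes is fully faithful.
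\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The approach of Riche and Williamson~\cite{RW} to modular representations of reductive groups rests on the following principle. Once the Hecke category is known to act on the principal block by wall-crossing functors, the category of tilting modules in this block is determined, and the characters of these modules can be read off from the $p$-canonical basis. This is the main theorem of the general part of their paper, see~\cite[Theorems~1.2 and~5.3]{RW}. In the present paper we prove it, in the same generality, by a much shorter argument.

\subsection{The categorical action}
\label{ss:action}

Fix an algebraically closed field $\bk$ of characteristic $p$, and a connected reductive $\bk$-group $G$ whose derived subgroup is simply connected. We suppose that $p$ exceeds the Coxeter number $h$. Let $\Phi$ be the root system, $(\Wf,\Sf)$ the Weyl group, and $(W,S)$ the affine Weyl group, which acts on weights by the $p$-dilated dot action. Write $\fW$ for the set of minimal representatives of the cosets in $\Wf\backslash W$.

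Choose a weight $\lambda_0$ in the fundamental alcove, and let $\Rep_0(G)$ be the category of finite-dimensional $G$-modules whose composition factors have highest weights in $W\bullet\lambda_0$. The weight $x\bullet\lambda_0$ is dominant exactly when $x\in\fW$. In this case $\Delta_x$, $\nabla_x$ and $\Til_x$ denote the standard, costandard and indecomposable tilting modules of this highest weight. For $s\in S$ choose a weight $\mu_s$ in the closure of the fundamental alcove with stabilizer $\{1,s\}$, and let $\Theta_s=T_{\mu_s}^{\lambda_0}T_{\lambda_0}^{\mu_s}$ be the wall-crossing functor.

Let $\DBS$ be the Elias--Williamson category~\cite{EW} of $(W,S)$ for the realization $\mathfrak{h}=\bk\otimes_\Z\Z\Phi$ of~\cite[\S4.2]{RW}. (For $t\in\Sf$, the element $\alpha_t\in\mathfrak{h}^*$ is the image of the corresponding simple coroot of $G$.) Let $\D$ be the Karoubi envelope of its additive hull. Up to the shift $\langle1\rangle$, the indecomposable objects of $\D$ form a family $(B_w)_{w\in W}$. We work under the following hypothesis.
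\begin{itemize}
\item[(A)] There is a $\bk$-linear right action of $\DBS$ on $\Rep_0(G)$ in which the shift acts trivially and each $B_s$ acts by a functor isomorphic to $\Theta_s$.
\end{itemize}

\begin{rmk}
The theorem of Riche and Williamson assumes~\cite[Conjecture~5.1]{RW}, which asserts (A) and also prescribes how certain morphisms act. This conjecture is proved for $\mathrm{GL}_n$ in~\cite[Part~2]{RW}. Actions as in (A) have since been constructed for simply connected semisimple groups by Bezrukavnikov--Riche~\cite{BR} and by Ciappara~\cite{Ci}. The construction of the action is a separate problem, which we do not address.
\end{rmk}

\subsection{Tilting modules and the antispherical category}

The antispherical category $\Dasph$ is obtained from $\D$ by killing the morphisms that factor through a sum of objects $B_w\langle n\rangle$ with $w\notin\fW$. For a category with a shift, the subscript ``$\deg$'' indicates that we keep the objects and replace $\Hom(X,Y)$ by $\bigoplus_{n}\Hom(X,Y\langle n\rangle)$.

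\begin{thm}[Riche--Williamson]
\label{thm:main}
Under hypothesis {\rm (A)}, the functor $X\mapsto\Til_1\cdot X$ induces an equivalence of additive right $\DBS$-module categories
\[
\Psi\colon\Dasph_{\deg}\xrightarrow{\ \sim\ }\Tilt(\Rep_0(G)),
\]
and $\Psi(B_w)\cong\Til_w$ for all $w\in\fW$.
\end{thm}

\subsection{Tilting characters}

The split Grothendieck ring of $\D$ is the Hecke algebra of $W$, with $[B_s]=H_s+v$; see~\cite[\S6]{EW}. Write $[B_w]=\sum_y{}^p h_{y,w}H_y$ in the standard basis. For $y,w\in\fW$, the antispherical $p$-Kazhdan--Lusztig polynomial is
\[
{}^p n_{y,w}=\sum_{z\in\Wf}(-v)^{\ell(z)}\,{}^p h_{zy,w}.
\]

\begin{cor}
\label{cor:characters}
Under hypothesis {\rm (A)}, we have $(\Til_w:\nabla_y)={}^p n_{y,w}(1)$ for all $y,w\in\fW$.
\end{cor}

\subsection{The idea of the proof}

By adjunction it suffices to compare morphisms out of the unit object $\one$. To a reduced expression $\ux$ of an element $x\in\fW\smallsetminus\{1\}$ is attached a Rouquier complex
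\[
\cdots\to F^{-2}\to F^{-1}\to F^0=B_{\ux},
\]
in which all the terms but the last are built from shorter expressions. It has two easy properties.
\begin{enumerate}
\item Every morphism $\one\to F^0$ lifts to $F^{-1}$. This holds in $\D$, hence in any quotient of $\D$.
\item The functor $\Psi$ turns the complex into a tilting resolution of $\nabla_x$. Applying $\Hom_G(\Til_1,-)$ to this resolution gives an exact complex.
\end{enumerate}
If $\Psi$ is bijective on $\Hom(\one,F^{-2})$ and on $\Hom(\one,F^{-1})$, these properties force it to be bijective on $\Hom(\one,F^0)$. This is the inductive step.

The point is that on the diagrammatic side we need only a surjectivity statement, which passes to the antispherical quotient for free. Exactness in the next degree is needed only for $G$-modules, where it is classical.

\subsection{Comparison with earlier work}

The proof in~\cite{RW} treats fullness and faithfulness by different methods. Fullness is obtained from a theory of sections of the $\nabla$-flag and of their behaviour under translation to and from a wall \cite[\S\S2.2--2.3, 3.3--3.5, 5.3]{RW}. Faithfulness is then obtained from a dimension count \cite[\S5.4]{RW}. This count requires a spanning set of antispherical light leaves, whose construction uses the path dominance order and localization \cite[\S4.5]{RW}. Light leaves bases for antispherical categories were later established in greater generality by Libedinsky--Williamson~\cite{LW2} and Hazi~\cite{Ha}. All these steps are absent from our proof, which uses only the results of~\cite{EW} and~\cite{Ja} recalled in~\S\ref{ss:reminder-D} and~\S\ref{ss:reminder-G}. We know of no other proof of Theorem~\ref{thm:main} for general $G$. For an approach in type $\mathbf{A}$ through Kac--Moody actions see~\cite{EL}, and for geometric proofs of the character formula see~\cite{AMRW,RW2}.

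Our ingredients are not new. The complexes are due to Rouquier~\cite{Ro} and the light leaves to Libedinsky~\cite{Li}. The closest precedent is~\cite{LW1}. There it is remarked that the degree zero case of Rouquier's orthogonality formula follows from light leaves, which is the counterpart for Soergel bimodules of our Lemma~\ref{lem:lift}. (See~\cite{ARV} for standard and costandard objects in the diagrammatic setting.) It is also shown in~\cite[Lemma~2.1]{LW1} that Rouquier complexes give tilting resolutions in category $\mathcal{O}$, and this is combined with the full faithfulness of Soergel's functor to obtain the orthogonality formula for Weyl groups. The same resolutions of $G$-modules, together with Lemma~\ref{lem:dot}, appear in~\cite[\S5.6]{RW}, where they are used after the main theorem has been proved. The reduction to the unit object is as in~\cite[\S5.5]{RW}. Our contribution is Proposition~\ref{prop:criterion}, which goes in the opposite direction and deduces full faithfulness from the resolutions.

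\subsection{Organization of the paper}

Section~\ref{sec:hecke} contains the criterion for full faithfulness. In Section~\ref{sec:blocks} we construct the resolutions, and in Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:characters}. Section~\ref{sec:parity}, which is not needed for these results, applies the criterion to parity complexes.

References to~\cite{RW} are to the arXiv version. Statements of~\cite{EW} are numbered as they are quoted in~\cite{RW}; some numbers differ in the journal version.

\section{The diagrammatic Hecke category and Rouquier complexes}
\label{sec:hecke}

\subsection{Reminder on the Hecke category}
\label{ss:reminder-D}

In this section $\bk$ may be any field, and $\D$ may be the Hecke category of any realization of a Coxeter system $(W,S)$ that comes from a Kac--Moody root datum and satisfies Demazure surjectivity. This includes the case of~\S\ref{ss:action}. Put $R=\mathrm{Sym}(\mathfrak{h}^*)$. For an expression $\uw=(s_1,\dots,s_n)$ put $B_{\uw}=B_{s_1}\cdots B_{s_n}$, and let $\one=B_\varnothing$. Unless we say otherwise, morphisms are taken in the monoidal category $\Ddeg$, so that shifts can be ignored.

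We use three results of Elias and Williamson.

\begin{itemize}
\item[(D1)] \cite[\S5]{EW}. The dots $\eta_s\colon\one\to B_s$ and $\epsilon_s\colon B_s\to\one$ are the unit and counit of a Frobenius algebra structure on $B_s$, and $\epsilon_s\circ\eta_s=\alpha_s$. In particular $B_s$ is self-dual, and $\eta_s\cdot B_s\colon B_s\to B_sB_s$ has a left inverse. Turning diagrams upside down reverses composition and exchanges $\eta_s$ with $\epsilon_s$.

\item[(D2)] \cite[\S6.1 and Proposition~6.12]{EW}. The $R$-module $\Hom(B_{\uw},\one)$ has a basis of light leaves $L_{\ue}$, indexed by the $\ue\in\{0,1\}^n$ such that $s_1^{e_1}\cdots s_n^{e_n}=1$. In particular $\End(\one)=R$. The diagram $L_{\ue}$ is built in $n$ steps, and the $i$-th strand is left untouched before step $i$. If $e_i=0$ and right multiplication by $s_i$ lengthens $s_1^{e_1}\cdots s_{i-1}^{e_{i-1}}$, then step $i$ ends this strand with the dot $\epsilon_{s_i}$.

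\item[(D3)] \cite[Theorem~6.25 and its proof]{EW}. The category $\D$ is Krull--Schmidt, and the $B_w\langle n\rangle$ represent its indecomposable objects without repetition. Each $B_{\uw}$ is a sum of shifts of objects $B_y$ with $\ell(y)\le\ell(\uw)$. If $\uw$ is a reduced expression for $w$, then $B_{\uw}$ is the sum of $B_w$ and of shifts of objects $B_y$ with $y<w$.
\end{itemize}

\subsection{Antispherical quotients}
\label{ss:quotients}

Let $J\subset S$, and let $\JW$ be the set of elements of $W$ having no reduced expression that begins in $J$. Denote by $\cI_J$ the class of direct summands, in $\D$, of finite sums of objects $B_tX$ with $t\in J$ and $X\in\D$. Let $\cA_J$ be the quotient of $\Ddeg$ by the morphisms that factor through an object of $\cI_J$.

The class $\cI_J$ is stable under shifts and under right multiplication. Hence the morphism spaces of $\cA_J$ are graded, and $\Ddeg$ acts on $\cA_J$ on the right. By (D3),
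\begin{equation}
\label{eq:killed}
B_w\in\cI_J\qquad\text{for all }w\notin\JW.
\end{equation}

\subsection{Rouquier complexes}

For every expression $\ux$ we define a bounded complex $F_{\ux}$ of objects of $\Ddeg$. We let $F_\varnothing$ be $\one$ placed in degree $0$, and we set
\[
F_{\ux s}=\cone\bigl(F_{\ux}\cdot\eta_s\colon F_{\ux}\to F_{\ux}B_s\bigr).
\]
If $\ux=(s_1,\dots,s_n)$, then $F_{\ux}$ lives in degrees $-n,\dots,0$, and $F_{\ux}^{-k}$ is the direct sum of the objects obtained from $B_{\ux}$ by deleting $k$ factors in all possible ways. In particular $F_{\ux}^0=B_{\ux}$, and the components of the differential $d\colon F_{\ux}^{-1}\to F_{\ux}^0$ are the morphisms
\[
B_{s_1}\cdots B_{s_{i-1}}\cdot\eta_{s_i}\cdot B_{s_{i+1}}\cdots B_{s_n}\qquad(1\le i\le n).
\]

\begin{lem}
\label{lem:lift}
If $\ux$ is a nonempty reduced expression, then every morphism $\one\to B_{\ux}$ factors through $d\colon F_{\ux}^{-1}\to F_{\ux}^0$.
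\end{lem}

\begin{proof}
We turn the diagrams upside down. The claim is then that each morphism $B_{\ux}\to\one$ is a sum of morphisms that begin with a dot $\epsilon_{s_i}$ on one of the strands. Such sums form an $R$-submodule, so by (D2) it is enough to treat a light leaf $L_{\ue}$.

Since $s_1\cdots s_n\neq1$, some $e_i$ vanishes. Take the first such $i$. Then $s_1^{e_1}\cdots s_{i-1}^{e_{i-1}}=s_1\cdots s_{i-1}$, and multiplication by $s_i$ lengthens this element because $\ux$ is reduced. So the $i$-th strand of $L_{\ue}$ runs from the bottom of the diagram directly into a dot. By the interchange law, this dot can be applied first.
\end{proof}

\subsection{A criterion for full faithfulness}

Let $\cC$ be an additive $\bk$-linear category with a $\bk$-linear right action of $\Ddeg$. Let $N\in\cC$ be an object such that $N\cdot B_t=0$ for all $t\in J$. Then $X\mapsto N\cdot X$ kills $\cI_J$, and defines a functor of module categories $\Psi\colon\cA_J\to\cC$.

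\begin{prop}
\label{prop:criterion}
Suppose that:
\begin{enumerate}
\item[(i)] the map $\Psi\colon\End_{\cA_J}(\one)\to\End_{\cC}(N)$ is bijective;
\item[(ii)] each $x\in\JW\smallsetminus\{1\}$ has a reduced expression $\ux$ for which the complex $\Hom_{\cC}(N,N\cdot F_{\ux})$ is exact in degrees $-1$ and $0$.
\end{enumerate}
Then $\Psi$ is fully faithful.
\end{prop}

\begin{proof}
Call an object $X$ \emph{good} if $\Psi\colon\Hom_{\cA_J}(\one,X)\to\Hom_{\cC}(N,N\cdot X)$ is bijective. Sums, shifts and summands of good objects are good. We show by induction on $\ell(x)$ that $B_x$ is good.

For $x=1$ this is (i). For $x\notin\JW$ both spaces vanish by~\eqref{eq:killed}. In the remaining case take $\ux$ as in (ii), and write $F=F_{\ux}$. The functor $\Psi$ gives a commutative diagram
\[
\begin{CD}
\Hom_{\cA_J}(\one,F^{-2}) @>d>> \Hom_{\cA_J}(\one,F^{-1}) @>d>> \Hom_{\cA_J}(\one,F^{0})\\
@VVV @VVV @VVV\\
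\Hom_{\cC}(N,N\cdot F^{-2}) @>d>> \Hom_{\cC}(N,N\cdot F^{-1}) @>d>> \Hom_{\cC}(N,N\cdot F^{0}).
\end{CD}
\]
The first two vertical maps are bijective, by (D3) and induction. In both rows the second map is surjective: in the upper row by Lemma~\ref{lem:lift}, as $\cA_J$ is a quotient of $\Ddeg$, and in the lower row by (ii). The upper row is a complex, and the lower row is exact by (ii).

It follows at once that the third vertical map is surjective. An element of its kernel can be written as $da$. Then $\Psi(a)$ is a cycle, so $\Psi(a)=d\Psi(b)=\Psi(db)$ for some $b\colon\one\to F^{-2}$. Hence $a=db$, and $da=0$. Thus $F^0=B_{\ux}$ is good, and so is its summand $B_x$. This completes the induction, and by (D3) all objects are good.

Finally, the self-duality of $B_s$ gives a bijection
\[
\Hom(M\cdot B_s,M')\cong\Hom(M,M'\cdot B_s)
\]
in any right module category, and functors of module categories respect these bijections. Therefore $\Psi$ is bijective on
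\[
\Hom_{\cA_J}(B_{s_1}\cdots B_{s_n},Y)\cong\Hom_{\cA_J}(\one,YB_{s_n}\cdots B_{s_1})
\]
for all $Y$ and all $s_1,\dots,s_n$. Every object is a summand of a sum of shifts of such products, so $\Psi$ is fully faithful.
\end{proof}

\section{Regular blocks of reductive groups}
\label{sec:blocks}

We return to the setting of~\S\ref{ss:action}.

\subsection{Reminder on tilting modules and translation functors}
\label{ss:reminder-G}

The following facts can be found in~\cite{Ja}.

\begin{itemize}
\item[(G1)] \cite[II.4.13, II.5.6]{Ja}. The space $\Ext^i_G(\Delta_x,\nabla_y)$ is $\bk$ if $x=y$ and $i=0$, and vanishes otherwise. Moreover $\Delta_1=\nabla_1=\Til_1$.

\item[(G2)] \cite[Chapter~II.E]{Ja}. The tilting modules in $\Rep_0(G)$ are the direct sums of modules $\Til_x$. They are stable under direct summands and under the functors $\Theta_s$. The classes $[\nabla_x]$ form a basis of the Grothendieck group of $\Rep_0(G)$, and $(\Til_x:\nabla_x)=1$.

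\item[(G3)] \cite[II.7.6, II.7.11]{Ja}. The functors $T_{\lambda_0}^{\mu_s}$ and $T^{\lambda_0}_{\mu_s}$ are exact and biadjoint. The module $T_{\lambda_0}^{\mu_s}\nabla_x$ is costandard of highest weight $x\bullet\mu_s$ if this weight is dominant, and is zero otherwise. In particular $\Theta_t\nabla_1=0$ for $t\in\Sf$.

\item[(G4)] \cite[II.7.19(a)]{Ja}. Suppose that $x<xs$ and $xs\in\fW$, so that $x\in\fW$ and $x\bullet\lambda_0<xs\bullet\lambda_0$. Then there is an exact sequence
\[
0\to\nabla_x\to\Theta_s\nabla_x\to\nabla_{xs}\to0.
\]
\end{itemize}

\subsection{Resolutions of costandard modules}

From here to the end of Section~\ref{sec:proof} we assume (A). Since $\Rep_0(G)$ is abelian and the shift acts trivially, the action extends to $\Ddeg$. By (G2), the module $\Til_1\cdot X$ is tilting for every $X\in\D$.

\begin{lem}
\label{lem:dot}
Suppose that $x<xs$ and $xs\in\fW$. Then $\nabla_x\cdot\eta_s\colon\nabla_x\to\nabla_x\cdot B_s$ is injective, with cokernel isomorphic to $\nabla_{xs}$.
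\end{lem}

\begin{proof}
By (G3), the space $\Hom_G(\nabla_x,\Theta_s\nabla_x)\cong\End_G(T_{\lambda_0}^{\mu_s}\nabla_x)$ has dimension at most one. It is therefore spanned by the injection in (G4), and it suffices to see that $\nabla_x\cdot\eta_s\neq0$. By (D1), applying $(-)\cdot B_s$ to this morphism gives a split injection with source $\nabla_x\cdot B_s$. This module is nonzero by (G4).
\end{proof}

\begin{prop}
\label{prop:resolution}
Let $\ux$ be a reduced expression for $x\in\fW$. The complex $\Til_1\cdot F_{\ux}$ has cohomology $\nabla_x$ in degree $0$, and no other cohomology.
\end{prop}

\begin{proof}
For the empty expression this holds by (G1). Let $\ux s$ be a reduced expression for an element of $\fW$, and suppose that the claim holds for $\ux$. The complex $\Til_1\cdot F_{\ux s}$ is the cone of the natural transformation $(-)\cdot\eta_s$, evaluated at $\Til_1\cdot F_{\ux}$. As $(-)\cdot B_s$ is exact, the induced map on cohomology is $\nabla_x\cdot\eta_s$, in degree $0$. We conclude by Lemma~\ref{lem:dot} and the long exact sequence of the cone.
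\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

Put $\cA=\cA_{\Sf}$. By (G3) we have $\Til_1\cdot B_t=0$ for $t\in\Sf$. So $X\mapsto\Til_1\cdot X$ defines a functor of module categories
\[
\Psi\colon\cA\to\Tilt(\Rep_0(G)).
\]

\subsection{Full faithfulness}
\label{ss:ff}

We check the two conditions of Proposition~\ref{prop:criterion}.

Since $p>h$, the determinant of the Cartan matrix of $\Phi$ is invertible in $\bk$. Hence the $\alpha_t$ with $t\in\Sf$ generate the algebra $R=\End(\one)$. Each of them factors through $B_t$ by (D1), so $\End_{\cA}(\one)$ is spanned by the identity. As $\End_G(\Til_1)=\bk$, condition (i) holds.

Let $\ux$ be a reduced expression for $x\in\fW\smallsetminus\{1\}$. The terms of the bounded complex $\Til_1\cdot F_{\ux}$ are tilting, hence acyclic for the functor $\Hom_G(\Delta_1,-)$ by (G1). By Proposition~\ref{prop:resolution}, the complex $\Hom_G(\Til_1,\Til_1\cdot F_{\ux})$ therefore computes $\Ext_G^\bullet(\Delta_1,\nabla_x)$, which is zero. This gives (ii), and $\Psi$ is fully faithful.

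\subsection{Indecomposable objects}

Let $K_n$ be the subgroup of the Grothendieck group spanned by the $[\nabla_y]$ with $\ell(y)<n$. For $w\in\fW$ we prove by induction on $n=\ell(w)$ that
\begin{equation}
\label{eq:indec}
[\Psi(B_w)]\in[\nabla_w]+K_n\qquad\text{and}\qquad\Psi(B_w)\cong\Til_w.
\end{equation}

By induction and~\eqref{eq:killed}, we have $[\Psi(B_y)]\in K_n$ for all $y\in W$ with $\ell(y)<n$. Choose a reduced expression $\uw$ for $w$. Then (D3) and Proposition~\ref{prop:resolution} give
\[
[\Psi(B_w)]\equiv[\Psi(B_{\uw})]\equiv\sum_k(-1)^k[\Psi(F_{\uw}^{k})]=[\nabla_w]\pmod{K_n}.
\]
This is the first assertion. It shows that $\Psi(B_w)$ is nonzero, and that it is a sum of at most one copy of $\Til_w$ and of modules $\Til_y$ with $\ell(y)<n$.

Suppose that such a module $\Til_y\cong\Psi(B_y)$ occurs. By~\S\ref{ss:ff}, there are morphisms $f\colon B_y\to B_w$ and $g\colon B_w\to B_y$ in $\Ddeg$ such that $gf-\id$ vanishes in $\cA$. Let $f_i$ and $g_i$ be their homogeneous components. The degree zero part $\sum_i g_{-i}f_i-\id$ also vanishes in $\cA$. Since $B_y$ is nonzero in $\cA$, this element is not a unit of the local ring $\End_{\D}(B_y)$. So some $g_{-i}f_i$ is a unit, and $B_y$ is a summand of a shift of $B_w$. This contradicts (D3), and~\eqref{eq:indec} follows.

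\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
By~\S\ref{ss:ff},~\eqref{eq:indec} and (G2), the functor $\Psi$ is an equivalence of module categories which sends $B_w$ to $\Til_w$. It remains to identify $\cA$. The objects of $\cI_{\Sf}$ are killed by $\Psi$, so by~\eqref{eq:indec} they have no summand $B_w\langle n\rangle$ with $w\in\fW$. Together with~\eqref{eq:killed}, this shows that $\cI_{\Sf}$ consists exactly of the sums of objects $B_w\langle n\rangle$ with $w\notin\fW$. Thus $\cA=\Dasph_{\deg}$.
\end{proof}

\subsection{Characters}

\begin{proof}[Proof of Corollary~{\rm\ref{cor:characters}}]
Setting $v=1$ in the Grothendieck ring of $\D$ gives $\Z[W]$, and $[B_s]$ becomes $1+s$. So $\Psi$ induces an additive map $\psi$ from $\Z[W]$ to the Grothendieck group of $\Rep_0(G)$, which vanishes on $(1+t)\Z[W]$ for each $t\in\Sf$.

If $\uy=(s_1,\dots,s_n)$ is a reduced expression for $y\in\fW$, the Euler characteristic of $F_{\uy}$ in $\Z[W]$ is $([B_{s_1}]-1)\cdots([B_{s_n}]-1)=y$. Hence $\psi(y)=[\nabla_y]$ by Proposition~\ref{prop:resolution}, and then $\psi(zy)=(-1)^{\ell(z)}[\nabla_y]$ for $z\in\Wf$. Applying $\psi$ to $[B_w]$ we get $[\Til_w]=\sum_{y\in\fW}{}^p n_{y,w}(1)\,[\nabla_y]$.
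\end{proof}

\section{A variant for parity complexes}
\label{sec:parity}

The description of the Hecke category by parity complexes in~\cite[Part~3]{RW} is proved in two stages. A monoidal functor is first constructed \cite[\S\S10.4--10.5]{RW}. It is then shown to be fully faithful, by a geometric version of the theory of sections \cite[\S\S9.5--9.8, 10.6]{RW}. We take the first stage as given, and explain how Proposition~\ref{prop:criterion} replaces the second one for field coefficients.

\subsection{Statement}

Let $\mathscr{G}$ be a complex Kac--Moody group, with Borel subgroup $\mathscr{B}$ and flag variety $\mathscr{X}$. Let $\bk$ be a field over which the associated realization satisfies Demazure surjectivity, and let $\D$ be the corresponding Hecke category. Consider the category whose objects are those of $D^{\mathrm{b}}_{\mathscr{B}}(\mathscr{X},\bk)$ and whose morphism spaces are $\bigoplus_n\Hom(\mathcal{F},\mathcal{G}[2n])$. Let $\cC$ be its Karoubi envelope, which is monoidal under the convolution $\star$.

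In this section $\nabla_x$ denotes the $*$-extension of the constant sheaf on the Bruhat cell of $x\in W$, and $\cE_s$ denotes the constant sheaf on the closure of the cell of $s\in S$. We do not shift these objects. The unit of $\cC$ is $\nabla_1$, and $\End_{\cC}(\nabla_1)=R$.

\begin{prop}
Let $\Psi\colon\Ddeg\to\cC$ be a $\bk$-linear monoidal functor which induces the identity on $R$, sends each $B_s$ to $\cE_s$, and sends $\eta_s$ to the Gysin morphism $\nabla_1[-2]\to\cE_s$. Then $\Psi$ is fully faithful.
\end{prop}

Up to the normalization of shifts, the functor of~\cite[\S10.4]{RW} has these properties.

\subsection{Proof}

We apply Proposition~\ref{prop:criterion} with $J=\varnothing$ and $N=\nabla_1$. Condition (i) holds by assumption.

The cone of the Gysin morphism is $\nabla_s$. If $x<xs$ we have the standard isomorphism $\nabla_x\star\nabla_s\cong\nabla_{xs}$, and hence a distinguished triangle
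\[
\nabla_x[-2]\to\nabla_x\star\cE_s\to\nabla_{xs}\xrightarrow{[1]}.
\]
Let $\cE$ be any product of objects $\cE_r$ with $r\in S$, possibly the empty one. Its stalks lie in even degrees~\cite[\S4.1]{JMW}, so $\Hom(\cE,\nabla_y[n])=0$ for all $y\in W$ and all odd $n$. The triangle thus gives an exact sequence
\begin{equation}
\label{eq:parity}
0\to\Hom_{\cC}(\cE,\nabla_x)\to\Hom_{\cC}(\cE,\nabla_x\star\cE_s)\to\Hom_{\cC}(\cE,\nabla_{xs})\to0.
\end{equation}

Call a morphism between bounded complexes of objects of $\cC$ a \emph{weak equivalence} if every such functor $\Hom_{\cC}(\cE,-)$ turns it into a quasi-isomorphism. By the self-duality of $\cE_s$, weak equivalences are preserved by $(-)\star\cE_s$.

We claim that for each reduced expression $\ux$ there is a weak equivalence $\Psi(F_{\ux})\to\nabla_x$. For the empty expression we take the identity. If $\ux s$ is reduced, a weak equivalence for $\ux$ induces one from $\Psi(F_{\ux s})$ to the two-term complex $\nabla_x\to\nabla_x\star\cE_s$. By~\eqref{eq:parity}, the morphism from this complex to $\nabla_{xs}$ is a weak equivalence too. The claim follows by induction.

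For $x\neq1$ the cell of $x$ does not meet the support of $\nabla_1$, so $\Hom_{\cC}(\nabla_1,\nabla_x)=0$. The complex $\Hom_{\cC}(\nabla_1,\Psi(F_{\ux}))$ is therefore exact, which is condition (ii).\qed

\end{document}
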